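\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\vdW}{vdW}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{The homotopy type of the van der Waerden complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We decompose the van der Waerden complex $\vdW(n,k)$, up to homotopy, as a wedge of double suspensions of explicit complexes on sets of primes. We deduce the optimal bound in terms of $k$ on the dimension of its homotopy type, and show that it is attained whenever the product of the primes up to $(n-1)/k$ exceeds $k$. Outside this range the complex is contractible, except in a narrow transition window. Finally, we show that $\vdW(n,k)$ need not be a wedge of spheres: for $k$ large and all $n \geq (1+\varepsilon) k \log k$, its homology contains any prescribed torsion.
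\end{abstract}

\section{Introduction}

Several families of simplicial complexes translate arithmetic into topology. Examples are Bj\"orner's complex of squarefree integers~\cite{Bjorner}, the scalar quota complexes of Pakianathan and Winfree~\cite{PW}, and the order complex of the lattice of arithmetic progressions studied by Goh, Hamdan and Saks~\cite{GHS}. The complexes in the first two families are homotopy equivalent to wedges of spheres.

For integers $n > k \geq 1$, Ehrenborg, Govindaiah, Park and Readdy~\cite{EGPR} introduced the {\em van der Waerden complex} $\vdW(n,k)$. Its facets are the progressions $\{x, x+d, \ldots, x+kd\}$ with step $d \geq 1$ that are contained in $\{1,2,\ldots,n\}$. The largest step that occurs is
$$ a = \lfloor (n-1)/k \rfloor . $$
Write $h(n,k)$ for the least dimension of a $CW$-complex homotopy equivalent to $\vdW(n,k)$. Let $p_i$ be the $i$th prime and $\Pi(x)$ the product of the primes $p \leq x$. The main theorem of~\cite[Theorem~3.8]{EGPR} is the bound
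$$ h(n,k) \leq r(k) = \min\{ r \: : \: k < \Pi(p_r) \} . $$
That paper also proves contractibility when $k$ exceeds an explicit function of $a$, of size $\Pi(a) \exp((1+o(1))\sqrt{a})$; see~\cite[Theorem~4.4]{EGPR}. It ends by asking whether these bounds are tight, how the dimension depends on $n$, and whether the complex is always a wedge of spheres. Later work has concerned commutative algebra: Hooper and Van Tuyl~\cite{Hooper} classified the Cohen--Macaulay van der Waerden complexes, Hibi and Van Tuyl~\cite{Hibi} those with a linear resolution, and Ragunathan and Van Tuyl~\cite{Ragunathan} studied Lefschetz properties. To our knowledge the topological bounds of~\cite{EGPR} have not been improved.

Our starting point is a formula for the homotopy type, valid for all $n$ and $k$. It expresses $\vdW(n,k)$ as a wedge of double suspensions, one for each edge $\{x,y\}$ with $y-x \geq 2$, of complexes on the prime factors of $y-x$. See Theorem~\ref{theorem_wedge}. From it we obtain
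$$ h(n,k) \leq R(k) = \max\{ r \: : \: \Pi(p_r) \leq 2k \} ,
\qquad \text{with equality whenever } k < \Pi(a) . $$
See Theorem~\ref{theorem_main}. Thus the dimension is determined exactly for every $k$ and every $n > k \cdot p_{r(k)}$, a threshold which is asymptotic to $k \log k$.

In Section~\ref{section_contractible} we treat the remaining values of $n$. We show that the complex is contractible when $k \geq \Pi(a) \exp(C \log^2 a)$, for an absolute constant $C$, and that the factor $\exp(C \log^2 a)$ cannot be replaced by $o(\sqrt{a})$. In the window between the two ranges we do not obtain a closed formula, but we prove that $h(n,k)$ is either $0$ or $R(k) - O((\log\log k)^2)$.

In Section~\ref{section_torsion} we answer the question on wedges of spheres in the negative. Given any finite complex and $\varepsilon > 0$, an iterated suspension of that complex is a wedge summand of $\vdW(n,k)$ for all large $k$ and all $n \geq (1+\varepsilon) k \log k$. See Theorem~\ref{theorem_universal}. This range of $n$ is asymptotically optimal. The last two sections contain examples and open questions.

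\section{Preliminaries}

Throughout, $n > k \geq 1$ and $a = \lfloor (n-1)/k \rfloor$. We write $[n] = \{1,2,\ldots,n\}$. The {\em diameter} of a non-empty set $F \subseteq [n]$ is $\max(F) - \min(F)$. Let $P(\ell)$ be the set of prime factors of $\ell$, and let $m_\sigma$ be the product of the elements of a finite set $\sigma$ of primes. We use Bertrand's postulate and the prime number theorem $\log \Pi(x) \sim x$; see~\cite[Chapter~22]{HW}. Put $L(a) = \lcm(1,2,\ldots,a)$. Since $\Pi(a)+1$ has a prime factor greater than $a$, and only primes $p \leq \sqrt{a}$ divide $L(a)$ more than once, we have
\begin{equation}
a \leq \Pi(a) \leq L(a) \leq \Pi(a) \cdot a^{\sqrt{a}} .
\label{equation_L}
\end{equation}

All complexes are finite, and homology has integer coefficients. The complex {\em generated} by a family of sets consists of all subsets of its members. We distinguish the void complex, which has no faces and no homology, from the complex $\{\emptyset\}$, which is the sphere $S^{-1}$. The join is denoted by $*$ and the suspension by $\Sigma$. In particular, $\Sigma^2 \{\emptyset\} = S^1$.

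We need three standard tools. The first is~\cite[Lemma~10.1]{Bjorner_methods}, the second is a consequence of the Nerve Theorem~\cite[Theorem~10.6]{Bjorner_methods}, and the third follows from~\cite[Proposition~0.18]{Hatcher}.

\begin{lemma}[Carrier Lemma]
Let $Y$ and $X$ be simplicial complexes. Let $\Phi$ assign to each non-empty face $F$ of $Y$ a contractible subcomplex $\Phi(F)$ of $X$, with $\Phi(F) \subseteq \Phi(G)$ whenever $F \subseteq G$. Then there is a continuous map $Y \longrightarrow X$ carried by $\Phi$, that is, sending each closed simplex $F$ into $\Phi(F)$. Any two such maps are homotopic.
\label{lemma_carrier}
\end{lemma}

\begin{lemma}
Let $(F_i)_{i \in I}$ and $(G_i)_{i \in I}$ be non-empty finite families of finite sets. Suppose that for each non-empty $J \subseteq I$ the set $\bigcap_{i \in J} F_i$ is empty if and only if $\bigcap_{i \in J} G_i$ is empty. Then the two families generate homotopy equivalent complexes.
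\label{lemma_nerve}
\end{lemma}

\begin{lemma}
Let $X$ be a connected complex and $Y$ a subcomplex with at least one vertex whose inclusion is null-homotopic. Attaching a cone over $Y$ to $X$ gives a space homotopy equivalent to $X \vee \Sigma Y$. In particular, if $X$ is contractible, this space is homotopy equivalent to $\Sigma Y$.
\label{lemma_cone}
\end{lemma}

\section{A wedge decomposition}

\begin{definition}
Let $\{x,y\}$ be an edge of $\vdW(n,k)$ with $x<y$, and let $S_{x,y}$ be the set of steps of the facets containing it. Define $K_{x,y}$ to be the complex generated by the sets $P((y-x)/d)$ for $d \in S_{x,y}$.
\end{definition}

The set $S_{x,y}$, and the device of sorting the faces by their minimum and maximum, come from~\cite[Proposition~4.1]{EGPR}. If the primes are regarded as variables, then $K_{x,y}$ is an upper Koszul simplicial complex of the monomial ideal generated by $S_{x,y}$; see~\cite[Chapter~1]{MS}.

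Call a positive integer $d$ {\em admissible at $x$} if the residue class of $x$ modulo $d$ has at least $k+1$ elements in $[n]$. In that case every divisor of $d$ is admissible at $x$. Moreover, every subset of $[n]$ which lies in this class and has diameter at most $kd$ is contained in a facet of step $d$. Hence for $1 \leq x < y \leq n$ we have
\begin{equation}
S_{x,y} = \{ d \: : \: d \mid y-x, \ \ y-x \leq kd, \ \ d \text{ is admissible at } x \} ,
\label{equation_S}
\end{equation}
and $\{x,y\}$ is an edge exactly when the right-hand side is non-empty.

It is convenient to have a version of these objects that does not refer to $x$. For a positive integer $\ell$ and positive real numbers $\kappa$ and $b$, let
$$ S(\ell,\kappa,b) = \{ d \: : \: d \mid \ell, \ \ \ell/\kappa \leq d \leq b \} , $$
and let $K(\ell,\kappa,b)$ be generated by the sets $P(\ell/d)$ for $d \in S(\ell,\kappa,b)$. Equivalently,
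\begin{equation}
K(\ell,\kappa,b) = \{ \sigma \subseteq P(\ell) \: : \: \ell/m_\sigma \text{ has a divisor in the interval } [\ell/\kappa, b] \} .
\label{equation_K}
\end{equation}

\begin{lemma}
\begin{itemize}
\item[(i)] If $S(\ell,k,a)$ is non-empty, then $\{1,1+\ell\}$ is an edge and $K_{1,1+\ell} = K(\ell,k,a)$.
\item[(ii)] If $a \leq k$, then every edge satisfies $K_{x,y} = K(y-x,k,b)$, where $b = a$ if $a$ is admissible at $x$, and $b = a-1$ otherwise.
\end{itemize}
\label{lemma_local}
\end{lemma}
\begin{proof}
No $d > a$ is admissible at any point, and every $d \leq a$ is admissible at $1$. If $S(\ell,k,a)$ is non-empty, then $1+\ell \leq 1+ka \leq n$. Now (i) follows from~\eqref{equation_S}. If $a \leq k$, then $n > ka > (k+1)(a-1)$, so every $d \leq a-1$ is admissible at every point. This gives (ii).
\end{proof}

Let $X_j$ be the subcomplex of $\vdW(n,k)$ formed by the faces of diameter at most $j$. The next proposition is the key step.

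\begin{proposition}
Let $\{x,y\}$ be an edge with $\ell = y-x \geq 2$. Let $Y$ be the complex of all sets $F \subseteq \{x,x+1,\ldots,y\}$ such that $F \cup \{x,y\}$ is a face of $\vdW(n,k)$ and $\{x,y\} \not\subseteq F$. Then the inclusion $Y \longrightarrow X_{\ell-1}$ is null-homotopic.
\label{proposition_null}
\end{proposition}
\begin{proof}
Let $e$ be the largest divisor of $\ell$ other than $\ell$ itself. For $d \mid \ell$ put $A_d = \{x, x+d, \ldots, y\}$. When $d < \ell$, so that $d \leq e$, define
$$ Y_d = \{ F \subseteq A_d \: : \: \{x,y\} \not\subseteq F \} ,
\qquad
B_d = \{ F \subseteq A_d \: : \: F \text{ is empty or has diameter at most } e \} . $$
Then $B_d \subseteq Y_d$, and both complexes grow when $d$ is replaced by one of its divisors. Both are contractible. Indeed, $Y_d$ is a cone with apex $x+d$. The facets of $B_d$ are the runs of $\lfloor e/d \rfloor + 1 \geq 2$ consecutive terms of $A_d$, and going from left to right each new facet meets the union of the earlier ones in a non-empty simplex.

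For a non-empty face $F$ of $Y$, let $d(F)$ be the greatest common divisor of $\ell$ and the numbers $z-x$ for $z \in F$. Note that $d(F) = \ell$ only for $F = \{x\}$ and $F = \{y\}$. For these two faces let $\Phi_1(F) = \Phi_2(F)$ be the single vertex $F$. For all other faces let
$$ \Phi_1(F) = Y_{d(F)} \qquad \text{and} \qquad \Phi_2(F) = B_{d(F)} . $$
For every non-empty face, including $\{x\}$ and $\{y\}$, let
$$ \Phi_3(F) = B_{\gcd(d(F),e)} . $$
The three assignments preserve inclusions and take contractible values. Furthermore, $\Phi_2(F) \subseteq \Phi_1(F) \cap \Phi_3(F)$.

We check that the values are subcomplexes of $X_{\ell-1}$. Since $F \cup \{x,y\}$ is a face, $d(F)$ is a multiple of some $s \in S_{x,y}$. Thus $A_{d(F)}$ is contained in the face $A_s$, and $\Phi_1(F) \subseteq X_{\ell-1}$. Next, $s' = \gcd(s,e)$ is admissible at $x$, divides $\gcd(d(F),e)$, and satisfies
$$ \frac{e}{s'} = \frac{\lcm(s,e)}{s} \leq \frac{\ell}{s} \leq k . $$
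Each face of $\Phi_3(F)$ lies in the class of $x$ modulo $s'$ and has diameter at most $e \leq ks'$, so it is contained in a facet of step $s'$. As $e < \ell$, we get $\Phi_3(F) \subseteq X_{\ell-1}$.

By Lemma~\ref{lemma_carrier} there is a map $f : Y \longrightarrow X_{\ell-1}$ carried by $\Phi_2$. Both $f$ and the inclusion are carried by $\Phi_1$. Both $f$ and the constant map with value $x$ are carried by $\Phi_3$. Hence the inclusion is homotopic to a constant map.
\end{proof}

\begin{theorem}
For all $n > k \geq 1$ there is a homotopy equivalence
$$ \vdW(n,k) \: \simeq \: \bigvee_{\{x,y\}} \Sigma^2 K_{x,y} , $$
where the wedge is over all edges $\{x,y\}$ of $\vdW(n,k)$ with $y-x \geq 2$.
\label{theorem_wedge}
\end{theorem}
\begin{proof}
The complex $X_1$ is a path through all the vertices, so it is contractible. Go through the remaining edges $\{x,y\}$ in order of weakly increasing length $\ell = y-x$, each time adding all faces with minimum $x$ and maximum $y$. In the notation of the previous proof, let $\Lambda$ be the complex generated by the sets $A_d - \{x,y\}$ for $d \in S_{x,y}$. The step attaches the join of the closed edge $\{x,y\}$ with $\Lambda$ along its subcomplex $Y = \Sigma \Lambda$. This join is a cone over $Y$ whose apex is the midpoint of the edge. The complex built so far is connected and contains $X_{\ell-1}$. By Proposition~\ref{proposition_null} and Lemma~\ref{lemma_cone}, the step adds the wedge summand $\Sigma Y = \Sigma^2 \Lambda$.

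It remains to identify $\Lambda$. Let $T$ be a non-empty subset of $S_{x,y}$. The sets $A_d - \{x,y\}$ for $d \in T$ have a common element if and only if $\lcm(T) \neq \ell$. The same holds for the sets $P(\ell/d)$, whose intersection is $P(\ell/\lcm(T))$. Lemma~\ref{lemma_nerve} gives $\Lambda \simeq K_{x,y}$.
\end{proof}

\begin{corollary}
For every $j$ we have
$$ \rH_j(\vdW(n,k)) \cong \bigoplus_{\{x,y\}} \rH_{j-2}(K_{x,y}) , $$
where the sum is over the edges with $y-x \geq 2$. The complex $\vdW(n,k)$ is contractible if and only if all of these groups vanish.
\label{corollary_homology}
\end{corollary}
\begin{proof}
The formula follows from the theorem. If $K_{x,y}$ is acyclic, then it has a vertex. Hence $\Sigma^2 K_{x,y}$ is simply connected and acyclic, and so contractible.
\end{proof}

\begin{remark}
The form of Theorem~\ref{theorem_wedge} was suggested by the splitting of suspended polyhedral products due to Bahri, Bendersky, Cohen and Gitler~\cite{BBCG}, although the proof does not use their result.
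\end{remark}

\section{The dimension of the homotopy type}

Recall that $R(k)$ is the largest $r$ with $\Pi(p_r) \leq 2k$, and that $r(k)$ is the smallest $r$ with $k < \Pi(p_r)$. We have $R(k) = r(k)-1$ when $2k < \Pi(p_{r(k)})$, and $R(k) = r(k)$ otherwise. For the upper bound we collapse the star of the smallest prime, as in~\cite{Bjorner,PW}.

\begin{lemma}
Each complex $K_{x,y}$ is contractible or homotopy equivalent to a $CW$-complex of dimension at most $R(k)-2$. Here $\{\emptyset\}$ has dimension $-1$.
\label{lemma_upper}
\end{lemma}
\begin{proof}
Every face $\sigma$ of $K_{x,y}$ satisfies $m_\sigma \leq k$. If $\sigma$ consists of $j$ odd primes, then $\Pi(p_{j+1}) \leq 2 m_\sigma \leq 2k$, so $\sigma$ has dimension $j-1 \leq R(k)-2$. This proves the lemma when $2$ is not a vertex. Otherwise, collapsing the closed star of the vertex $2$ to a point is a homotopy equivalence. The other cells of the quotient are faces consisting of odd primes.
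\end{proof}

\begin{lemma}
If $k < \Pi(a)$, then $\Pi(a)$ has a divisor $\ell$ with exactly $R(k)$ prime factors such that $k < \ell \leq 2k$.
\label{lemma_lower}
\end{lemma}
\begin{proof}
Write $R = R(k)$. First suppose that $\Pi(p_R) > k$. Since $\Pi(p_R)/p_R \leq k < \Pi(a)$, we have $p_R \leq a$, and we take $\ell = \Pi(p_R)$.

Now suppose that $\Pi(p_R) \leq k$. Then $p_{R+1} \leq a$. Consider the numbers $\ell_i = \Pi(p_{R+1})/p_i$ for $1 \leq i \leq R+1$. We have $\ell_1 > k$ by the definition of $R$, whereas $\ell_{R+1} \leq k$. Choose $i$ with $\ell_i > k \geq \ell_{i+1}$. Bertrand's postulate gives $\ell_i < 2\ell_{i+1} \leq 2k$, and we take $\ell = \ell_i$.
\end{proof}

\begin{theorem}
For all $n > k \geq 1$ we have $h(n,k) \leq R(k)$. If $k < \Pi(a)$, or equivalently $n > k \cdot p_{r(k)}$, then the sphere $S^{R(k)}$ is a wedge summand of $\vdW(n,k)$ up to homotopy, and
$$ h(n,k) = R(k) . $$
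\label{theorem_main}
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{theorem_wedge} and Lemma~\ref{lemma_upper}. Assume $k < \Pi(a)$ and take $\ell$ from Lemma~\ref{lemma_lower}. Since $1 < \ell/k \leq 2$, the set $S(\ell,k,a)$ contains every prime factor of $\ell$ but does not contain $1$. As $\ell$ is squarefree, $K(\ell,k,a)$ consists of all proper subsets of $P(\ell)$. It is therefore a sphere of dimension $R(k)-2$. By Lemma~\ref{lemma_local}(i) and Theorem~\ref{theorem_wedge}, its double suspension is a wedge summand. In particular $\rH_{R(k)}(\vdW(n,k)) \neq 0$.
\end{proof}

\begin{corollary}
If $k \leq 104$, then $\vdW(n,k)$ is contractible or homotopy equivalent to a wedge of spheres, for every $n > k$.
\label{corollary_small}
\end{corollary}
\begin{proof}
Here $2k < 210 = \Pi(p_4)$, so $R(k) \leq 3$. By Lemma~\ref{lemma_upper}, each $K_{x,y}$ is $\{\emptyset\}$ or is homotopy equivalent to a graph. Its double suspension is homotopy equivalent to a possibly empty wedge of spheres.
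\end{proof}

\begin{remark}
It was suggested in~\cite[Section~6]{EGPR} that the dimension might encode the Riemann Hypothesis. Robin~\cite{Robin} proved that the Riemann Hypothesis is equivalent to the inequality $\pi(x) < \li(\log \Pi(x))$ for all large $x$, where $\pi$ counts primes and $\li$ is the logarithmic integral. By Theorem~\ref{theorem_main} it is therefore equivalent to
$$ \max_{n} h(n,k) < \li(\log 2k) \qquad \text{for all large } k . $$
Take $x = p_{R(k)}$ for one implication and $k = \Pi(x)/2$ for the other.
\end{remark}

\section{Bounds for contractibility}
\label{section_contractible}

We turn to the range $\Pi(a) \leq k$. The first lemma is a form of the least common multiple argument in~\cite[Proposition~4.1]{EGPR}.

\begin{lemma}
Let $\ell \geq 2$ and $b$ be integers such that $K(\ell,k,b)$ has non-zero reduced homology. Then $\ell > k$, and $\ell$ is the least common multiple of $S(\ell,k,b)$. In particular $b \geq 2$ and $\ell \mid L(b)$.
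\label{lemma_lcm}
\end{lemma}
\begin{proof}
The set $S = S(\ell,k,b)$ is non-empty. If $\ell \leq k$, then $1 \in S$ and the complex is the full simplex on $P(\ell)$. If $\lcm(S) \neq \ell$, then the complex is a cone whose apex is any prime factor of $\ell/\lcm(S)$.
\end{proof}

The next proof examines the vertices one at a time, passing to a link or a deletion, as in the topological approach to evasiveness~\cite{KSS}. The point is that a prime becomes the apex of a cone once enough slightly smaller and slightly larger primes are available to replace it.

\begin{lemma}
Let $\ell \geq 2$ and $b$ be integers with $\ell/k \leq 2b/3$, and suppose that $\rH_i(K(\ell,k,b)) \neq 0$. Then $\ell$ has a squarefree divisor $m$ with exactly $i+1$ prime factors such that
$$ \ell/m \leq \exp(10 \log^2 b) . $$
\label{lemma_exchange}
\end{lemma}
\begin{proof}
Write $K = K(\ell,k,b)$ and $\tau = \ell/k$. For disjoint subsets $\sigma$ and $U$ of $P(\ell)$ put
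$$ K[\sigma,U] = \{ \eta \subseteq U \: : \: \sigma \cup \eta \in K \}
\qquad \text{and} \qquad
v = \frac{\ell}{m_\sigma \cdot m_U} . $$
By~\eqref{equation_K}, a set $\eta \subseteq U$ is a face of $K[\sigma,U]$ if and only if $v \cdot m_{U - \eta}$ has a divisor in $[\tau,b]$. Call the pair $(\sigma,U)$ {\em good} if $\rH_{i-|\sigma|}(K[\sigma,U]) \neq 0$. The pair $(\emptyset,P(\ell))$ is good. For $p \in U$, the deletion and the link of $p$ give the exact sequence
$$ \rH_{j}(K[\sigma,U-\{p\}]) \longrightarrow \rH_{j}(K[\sigma,U]) \longrightarrow \rH_{j-1}(K[\sigma \cup \{p\},U-\{p\}]) . $$
Thus if $(\sigma,U)$ is good, so is at least one of $(\sigma,U-\{p\})$ and $(\sigma \cup \{p\},U-\{p\})$. We {\em process} $p$ by moving to such a good pair. This either multiplies $v$ by $p$ or leaves $v$ unchanged.

When all primes have been processed we reach a good pair $(\sigma,\emptyset)$. Then $K[\sigma,\emptyset] = \{\emptyset\}$ and $|\sigma| = i+1$. We take $m = m_\sigma$, so that $\ell/m$ is the final value of $v$. It remains to choose the order of processing so that this value is small.

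Divide $P(\ell)$ into blocks according to the intervals $[2 (3/2)^j, 2 (3/2)^{j+1})$ for $j \geq 0$. By Lemma~\ref{lemma_lcm}, every prime power dividing $\ell$ is at most $b$. So the number of non-empty blocks is at most $\log b/\log(3/2) < 2.5 \log b$. We treat the blocks one after another. Within a block, first process primes in increasing order until the part $v^-$ of $v$ composed of these primes exceeds $b$. Then process the remaining primes of the block in decreasing order until the part $v^+$ of $v$ composed of this second group exceeds $b$. We stop earlier if the block is exhausted. In all cases $v^- \leq b^2$ and $v^+ \leq b^2$.

We claim that the block is always exhausted. Suppose a prime $p$ of the block remains, and let $(\sigma,U)$ be the current good pair. Then $v^-, v^+ > b$, the prime factors of $v^-$ are less than $p$, and those of $v^+$ are greater than $p$. Let $\eta$ be a face of $K[\sigma,U]$ with $p \notin \eta$, and put $w = v \cdot m_{U - \eta - \{p\}}$. Then $wp$ has a divisor $d \in [\tau,b]$. We show that $w$ also has a divisor in this interval.

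We may assume $d \nmid w$, so that $p \mid d$ and $d/p$ divides $w$. Since $v^{\pm} > b \geq d$, there are primes $q^- \mid v^-$ and $q^+ \mid v^+$ which divide $v$ to a higher power than they divide $d$. Hence $d^- = d q^-/p$ and $d^+ = d q^+/p$ both divide $w$. The primes $q^- < p < q^+$ lie in one block, so
$$ d^- < d < d^+ < \tfrac{3}{2} \, d^- . $$
If $d^- \geq \tau$, then $d^- \in [\tau,b]$. Otherwise $d^+ < 3\tau/2 \leq b$, and $d^+ \in [\tau,b]$. Therefore $\eta \cup \{p\}$ is a face. This shows that $K[\sigma,U]$ is a cone with apex $p$, which is impossible for a good pair. The claim follows.

The exponent of a prime in $v$ does not change after that prime has been processed. So each block contributes at most $b^4$ to the final value of $v$, and this value is at most $b^{10 \log b}$.
\end{proof}

\begin{proposition}
There is an absolute constant $C$ with the following property. If $\Pi(a) \leq k$ and $\rH_j(\vdW(n,k)) \neq 0$, then $a \geq 2$ and $\Pi(a)$ has a divisor $m$ with exactly $j-1$ prime factors such that
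$$ k < m \cdot \exp(C \log^2 a) . $$
\label{proposition_divisor}
\end{proposition}
\begin{proof}
By~\eqref{equation_L} we have $a \leq k$. Corollary~\ref{corollary_homology} and Lemma~\ref{lemma_local}(ii) give $\ell \geq 2$ and $b \in \{a-1,a\}$ with $\rH_{j-2}(K(\ell,k,b)) \neq 0$. By Lemma~\ref{lemma_lcm} we have $a \geq 2$, $k < \ell$ and $\ell \mid L(a)$. If $\ell/k \leq 2b/3$, then Lemma~\ref{lemma_exchange} proves the assertion for any $C \geq 10$.

Suppose that $\ell/k > 2b/3$. A prime $p$ with $b/2 < p \leq 2b/3$ has no multiple in $[\ell/k,b]$, so it does not divide $\ell$, by Lemma~\ref{lemma_lcm}. Using~\eqref{equation_L} and the prime number theorem, we get
$$ \Pi(a) \leq k < \ell \leq L(a) \cdot \frac{\Pi(b/2)}{\Pi(2b/3)} \leq \Pi(a) \cdot \exp\left(-\frac{a}{6} + o(a)\right) . $$
This forces $a \leq a_0$ for an absolute constant $a_0$, and hence $k < L(a_0)$. Take $m = m_\sigma$ for any face $\sigma$ of $K(\ell,k,b)$ of dimension $j-2$. The assertion holds provided $\exp(C \log^2 2) \geq L(a_0)$.
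\end{proof}

Since $m \leq \Pi(a)$, the proposition and Corollary~\ref{corollary_homology} give the following bound.

\begin{theorem}
There is an absolute constant $C$ such that $\vdW(n,k)$ is contractible whenever
$$ k \geq \Pi(a) \cdot \exp(C \log^2 a) . $$
\label{theorem_contractible}
\end{theorem}

The same proposition controls the window between Theorems~\ref{theorem_main} and~\ref{theorem_contractible}. The first inequality below shows that, for given $k$, the values of $a$ in the window at which the complex is not contractible span only $O(\log\log k)$ gaps between primes.

\begin{theorem}
There is an absolute constant $C'$ such that for all $n > k \geq 3$, either $\vdW(n,k)$ is contractible, or
$$ \pi(a) \geq r(k) - C' \log\log k
\qquad \text{and} \qquad
R(k) - C' (\log\log k)^2 \leq h(n,k) \leq R(k) . $$
\label{theorem_dichotomy}
\end{theorem}
\begin{proof}
If $k < \Pi(a)$, this follows from Theorem~\ref{theorem_main}. Assume that $\Pi(a) \leq k$ and that the complex is not contractible. Then $a = O(\log k)$. Choose $j$ with $\rH_j(\vdW(n,k)) \neq 0$ and take $m$ from Proposition~\ref{proposition_divisor}. We have
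$$ m \leq \Pi(a) \leq k < m \cdot \exp(C \log^2 a) . $$
The primes $p_i$ with $\pi(a) < i \leq r(k)-1$ exceed $a$, and their product is at most $k/\Pi(a) < \exp(C \log^2 a)$. Thus $r(k) - 1 - \pi(a) < C \log a$, which gives the first inequality. The integer $\Pi(a)/m$ has $\pi(a) - (j-1)$ prime factors and is also less than $\exp(C \log^2 a)$. Hence $\pi(a) - j \leq C \log^2 a/\log 2$. Since $R(k) \leq r(k)$ and $j \leq h(n,k)$, the result follows.
\end{proof}

The prime number theorem now locates the transition. The first half of the next statement can also be deduced from~\cite[Theorem~4.4]{EGPR}.

\begin{corollary}
Let $\varepsilon > 0$ and let $k$ be sufficiently large. Then $\vdW(n,k)$ is contractible for $k < n \leq (1-\varepsilon) k \log k$, and $h(n,k) = R(k)$ for $n \geq (1+\varepsilon) k \log k$.
\label{corollary_threshold}
\end{corollary}
\begin{proof}
In the first case $\Pi(a) \exp(C \log^2 a) \leq k^{1-\varepsilon+o(1)}$. In the second case $\Pi(a) \geq k^{1+\varepsilon+o(1)}$. Apply Theorems~\ref{theorem_contractible} and~\ref{theorem_main}.
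\end{proof}

One might hope that the condition $k \geq \Pi(a)$ characterizes contractibility. This is false. In fact, the factor $\exp(C \log^2 a)$ in Theorem~\ref{theorem_contractible} cannot be replaced by $o(\sqrt{a})$.

\begin{proposition}
Let $j \geq 1$ and let $q$ be a prime with $2^j < q < 2^{j+1}$. Put $a = 2^{j+1} q - 1$ and $k = 2^j \cdot \Pi(a) - 1$, and note that $2^j > \sqrt{a}/2$. Then for $ak < n \leq (a+1)k$ the complex $\vdW(n,k)$ is not contractible.
\label{proposition_exceptional}
\end{proposition}
\begin{proof}
Let $t = 2^j q$, $u = 4^j q$ and $\ell = u \cdot \Pi(a)$. Then $\ell/k = t + t/k$ and $k \geq t$. So the integers in $[\ell/k,a]$ are those strictly between $t$ and $2t$. The divisors of $u$ are the numbers $2^i \leq 4^j < t$ and $2^i q$, and none of them lies in this range. However, for each prime $p \leq a$ the number $up$ has a divisor in this range:
\begin{enumerate}
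\item If $p = 2$, take $2^{2j+1}$.
\item If $2 < p \leq q$, take $2^i p q$, where $2^j < 2^i p < 2^{j+1}$. Here $0 \leq i \leq j$.
\item If $q < p \leq a$, take $2^i p$, where $t < 2^i p < 2t$. Again $0 \leq i \leq j$.
\end{enumerate}
By~\eqref{equation_K}, the complex $K(\ell,k,a)$ is the boundary of the simplex on the primes $p \leq a$. By Lemma~\ref{lemma_local}(i) and Theorem~\ref{theorem_wedge}, the sphere $S^{\pi(a)}$ is a wedge summand of $\vdW(n,k)$.
\end{proof}

\section{Complexes that are not wedges of spheres}
\label{section_torsion}

Fix a simplicial complex $\Delta$ with at least one vertex, and let $\Delta_+$ be its disjoint union with a point. We first encode $\Delta$ by a subset sum equation, and then realize the weights approximately as logarithms of primes. For comparison, Pakianathan and Winfree~\cite{PW} show that a single linear inequality only produces wedges of spheres, while unions of the resulting complexes produce every simplicial complex.

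\begin{definition}
Let $\beta$ and $\gamma$ be positive integers. A {\em weight system of type $(\beta,\gamma)$} is a finite set $E$ with integer weights $1 \leq w(e) \leq \gamma$ and total weight $w(E) = \beta+\gamma$. Its complex $\Omega(E)$ is generated by the subsets of $E$ of weight exactly $\beta$.
\end{definition}

\begin{lemma}
There is an integer $\gamma$, depending on $\Delta$, such that for every $i \geq 1$ there is a weight system $E_i$ of type $(i\gamma,\gamma)$ with $\Omega(E_i) \simeq \Sigma^i \Delta_+$.
\label{lemma_system}
\end{lemma}
\begin{proof}
Let $V$ be the vertex set of $\Delta$, and give its elements distinct powers of $2$ as weights. Let $F_1, \ldots, F_f$ be the facets of $\Delta$ and let $F_0 = \emptyset$. Put $W = 3 w(V)$. Form $E_0$ by adjoining to $V$ new elements $y_0, \ldots, y_f$ with $w(y_j) = W - w(F_j)$. A subset of $E_0$ of weight $W$ contains exactly one new element, since $w(V) < W$ and each $w(y_j) \geq 2w(V)$. Distinct subsets of $V$ have distinct weights, so the subsets of weight $W$ are exactly the sets $G_j = F_j \cup \{y_j\}$. They generate a complex $\Omega_0$ which deformation retracts onto $\Delta \cup \{y_0\} = \Delta_+$. Let $\Omega_0'$ be generated by the complements $E_0 - G_j$. Since $G_0$ is disjoint from each of $G_1, \ldots, G_f$, we have $\Omega_0 \subseteq \Omega_0'$.

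We now pad the system as in Karp's reduction of the knapsack problem to the partition problem~\cite{Karp}. Let $\gamma = w(E_0)+1$. Form $E_1$ by adjoining elements $e$ and $e'$ of weights $\gamma - W$ and $\gamma - w(E_0) + W$. The total weight is $2\gamma$. A subset of weight $\gamma$ must contain $e$ or $e'$, and so must its complement. Hence the subsets of weight $\gamma$ are the sets $G_j \cup \{e\}$ and $(E_0 - G_j) \cup \{e'\}$. Thus $\Omega(E_1)$ is obtained from the contractible complex $e' * \Omega_0'$ by attaching a cone over $\Omega_0$. Lemma~\ref{lemma_cone} gives $\Omega(E_1) \simeq \Sigma \Delta_+$.

Finally, form $E_{i+1}$ from $E_i$ by adjoining one element of weight $\gamma$. The subsets of weight $(i+1)\gamma$ are $E_i$ itself and the subsets of $E_i$ of weight $i\gamma$ with the new element added. So $\Omega(E_{i+1})$ is the simplex on $E_i$ with a cone attached over $\Omega(E_i)$, and $\Omega(E_{i+1}) \simeq \Sigma \Omega(E_i)$.
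\end{proof}

\begin{lemma}
Let $E$ be a weight system of type $(\beta,\gamma)$, and let the real number $z$ be sufficiently large in terms of $E$. Suppose that
$$ z^{\beta+1/4} \leq \kappa \leq z^{\beta+3/4} \qquad \text{and} \qquad z^{\gamma+1/4} \leq b \leq z^{\gamma+3/4} . $$
Then there is an integer $\ell$ such that $K(\ell,\kappa,b)$ is isomorphic to $\Omega(E)$, the quotient $\ell/\kappa$ is at most $z^{\gamma}$, and the prime factors of $\ell$ are at most $2z^{\gamma}$.
\label{lemma_realize}
\end{lemma}
\begin{proof}
For large $z$ we have $2^{|E|} \leq z^{1/4}$, and we can choose distinct primes $q_e \in [z^{w(e)}, 2z^{w(e)}]$ for $e \in E$. For $G \subseteq E$ let $q_G = \prod_{e \in G} q_e$, so that $z^{w(G)} \leq q_G \leq z^{w(G)+1/4}$. Put $\ell = q_E$. The divisor $q_{E-G}$ belongs to $S(\ell,\kappa,b)$ if and only if $q_G \leq \kappa$ and $q_{E-G} \leq b$. These inequalities are equivalent to $w(G) \leq \beta$ and $w(E-G) \leq \gamma$, that is, to $w(G) = \beta$. This gives the isomorphism. The two bounds follow from $\ell \leq z^{\beta+\gamma+1/4}$ and $w(e) \leq \gamma$.
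\end{proof}

The following two operations allow us to adjust the parameters separately.

\begin{lemma}
Suppose that $K(\ell,\kappa,b)$ has a vertex, and let $p$ be a prime not dividing $\ell$.
\begin{itemize}
\item[(i)] If $p > \kappa$, then $K(\ell p,\kappa,bp) = K(\ell,\kappa,b)$.
\item[(ii)] If $\ell/\kappa \leq p \leq b$, then $K(\ell p,\kappa p,b) \simeq \Sigma K(\ell,\kappa,b)$.
\end{itemize}
\label{lemma_operations}
\end{lemma}
\begin{proof}
In (i), each $d \in S(\ell p,\kappa,bp)$ satisfies $\ell p/d \leq \kappa < p$, so $p \mid d$. Hence $S(\ell p,\kappa,bp) = p \cdot S(\ell,\kappa,b)$, and the two complexes have the same generators.

In (ii), the interval $[\ell/\kappa,b]$ in~\eqref{equation_K} is the same for both complexes, and it contains $p$. So every $\sigma \subseteq P(\ell)$ is a face of $K(\ell p,\kappa p,b)$, while $\sigma \cup \{p\}$ is a face exactly when $\sigma \in K(\ell,\kappa,b)$. Now apply Lemma~\ref{lemma_cone}.
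\end{proof}

\begin{proposition}
There are positive constants $\delta$, $\xi$ and $\kappa_0$, depending on $\Delta$, with the following property. For all positive real numbers $\kappa$ and $b$ with $\kappa_0 \leq \kappa \leq b^{1+\delta}$ there is an integer $\ell$ such that $K(\ell,\kappa,b) \simeq \Sigma^i \Delta_+$ for some $i \geq 1$, and such that $\ell/\kappa$ and all prime factors of $\ell$ are less than $b \kappa^{-\xi}$.
\label{proposition_core}
\end{proposition}
\begin{proof}
Take $\gamma$ from Lemma~\ref{lemma_system}. Let $\delta = 1/(4\gamma+2)$, and fix a positive integer $I$ with $\gamma+1/2 \leq \delta (I\gamma+1/2)$. In each of the two cases below we have $z \geq \kappa^{1/(I\gamma+1)}$, so $z$ is as large as needed when $\kappa_0$ is large.

First suppose that $\kappa \geq b^{1-\delta}$. Define $z$ by $b = z^{\gamma+1/2}$. Then $b^{\delta} = z^{1/4}$, so $z^{\gamma+1/4} \leq \kappa \leq z^{\gamma+3/4}$. Lemma~\ref{lemma_realize} applied to $E_1$ gives $\ell$ with $K(\ell,\kappa,b) \simeq \Sigma \Delta_+$. The quotient $\ell/\kappa$ and the prime factors of $\ell$ are at most $2z^{\gamma} = 2bz^{-1/2}$.

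Next suppose that $\kappa < b^{1-\delta}$, which implies $b > \kappa^{1+\delta}$. Define $z$ by $\kappa = z^{I\gamma+1/2}$. Then $z^{\gamma+1/2} \leq \kappa^{\delta}$. By Bertrand's postulate there is a prime $p$ with
$$ \kappa < b z^{-\gamma-1/2} \leq p \leq 2 b z^{-\gamma-1/2} . $$
Lemma~\ref{lemma_realize} applies to $E_I$ with the parameters $\kappa$ and $b/p$. It gives $\ell'$ with $K(\ell',\kappa,b/p) \simeq \Sigma^I \Delta_+$, whose prime factors are at most $2z^{\gamma} < \kappa < p$. Put $\ell = \ell' p$. By Lemma~\ref{lemma_operations}(i) we have $K(\ell,\kappa,b) \simeq \Sigma^I \Delta_+$. The quotient $\ell/\kappa$ and the prime factors of $\ell$ are at most $p z^{\gamma} \leq 2bz^{-1/2}$.

In both cases $2z^{-1/2} < z^{-1/3} \leq \kappa^{-\xi}$, where $\xi = 1/(3I\gamma+3)$.
\end{proof}

\begin{theorem}
Let $\Delta$ be a finite simplicial complex with at least one vertex, and let $\varepsilon > 0$. For all sufficiently large $k$ and all $n \geq (1+\varepsilon) k \log k$ there are an integer $j$ and a complex $Z$, depending on $n$ and $k$, such that
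$$ \vdW(n,k) \simeq \Sigma^j \Delta \vee Z . $$
\label{theorem_universal}
\end{theorem}
\begin{proof}
It suffices to find $\ell$ with $K(\ell,k,a) \simeq \Sigma^i \Delta_+$ for some $i \geq 1$. Indeed, Lemma~\ref{lemma_local}(i) and Theorem~\ref{theorem_wedge} then give the wedge summand $\Sigma^{i+2} \Delta_+ \simeq \Sigma^{i+2} \Delta \vee S^{i+2}$. If $k \leq a^{1+\delta}$, such an $\ell$ is provided by Proposition~\ref{proposition_core}.

Assume that $k > a^{1+\delta}$. For large $k$ we have $a \geq (1+\varepsilon/2) \log k$, and in particular $a$ is large. The product of the primes in the interval $[a^{1-\delta\xi},a]$ is $\exp((1+o(1))a)$, which exceeds $k$. Divide $k$ successively by distinct primes $q_1, q_2, \ldots$ from this interval, and stop as soon as the real number $\kappa = k/(q_1 \cdots q_s)$ is at most $a^{1+\delta}$. Then $\kappa > a^{\delta} \geq \kappa_0$.

Apply Proposition~\ref{proposition_core} with this $\kappa$ and with $b = a$. We obtain $\ell'$ such that $K(\ell',\kappa,a) \simeq \Sigma^{i'} \Delta_+$ with $i' \geq 1$, where $\ell'/\kappa$ and the prime factors of $\ell'$ are less than $a \kappa^{-\xi} < a^{1-\delta\xi}$. Thus each of $q_1, \ldots, q_s$ lies in $[\ell'/\kappa,a]$ and does not divide $\ell'$. The operation in Lemma~\ref{lemma_operations}(ii) does not change this interval, so we may apply it $s$ times. We conclude that
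$$ K(\ell' q_1 \cdots q_s, k, a) \simeq \Sigma^{i'+s} \Delta_+ , $$
as required.
\end{proof}

\begin{corollary}
Let $G$ be a finite abelian group and let $\varepsilon > 0$. For all sufficiently large $k$ and all $n \geq (1+\varepsilon) k \log k$, the group $G$ is a direct summand of a homology group of $\vdW(n,k)$. In particular, for such $n$ and large $k$ the complex is not homotopy equivalent to a wedge of spheres.
\end{corollary}
\begin{proof}
Apply the theorem to a complex $\Delta$ with $H_1(\Delta) \cong G$. A wedge of spheres has torsion-free homology.
\end{proof}

By Corollary~\ref{corollary_threshold}, the factor $1+\varepsilon$ cannot be replaced by $1-\varepsilon$.

\section{Examples}

We first recover two of the computations in~\cite[Section~5]{EGPR} from Theorem~\ref{theorem_wedge}.

\begin{example}
{\rm
The complexes $\vdW(20,4)$ and $\vdW(25,5)$ are homotopy equivalent to wedges of $22$ and $32$ two-dimensional spheres, respectively.
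}
\end{example}
\begin{proof}
Here $a = 4$, and $4$ is admissible at every point. By Lemma~\ref{lemma_lcm}, only the edges of length $6$ and $12$ can contribute. Their sets of steps are $\{2,3\}$ and $\{3,4\}$. In both cases $K_{x,y}$ consists of the two isolated vertices $2$ and $3$. So we obtain $(n-6)+(n-12)$ copies of $S^2$.
\end{proof}

The next example shows that inside the transition window contractibility is not monotone in $n$. Hence it cannot be characterized by any inequality of the form $n \leq N(k)$.

\begin{example}
{\rm
For $n > 4000$, the complex $\vdW(n,4000)$ is contractible if and only if
$$ n \leq 44000 \qquad \text{or} \qquad 48012 \leq n \leq 52000 . $$
}
\end{example}
\begin{proof}
We have $\Pi(11) = 2310$, $\Pi(13) = 30030$, $L(10) = 2520$ and $L(11) = L(12) = 27720$. There are four ranges.
\begin{enumerate}
\item
If $n \leq 44000$, then $a \leq 10$ and $L(a) < k$. The complex is contractible by Lemmas~\ref{lemma_local}(ii) and~\ref{lemma_lcm} and Corollary~\ref{corollary_homology}.

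\item
If $44001 \leq n \leq 48011$, take $x = 1$ when $n \leq 48000$ and $x = 12$ otherwise. The steps admissible at $x$ are $1, 2, \ldots, 11$. For $y = x + 27720$ we get $S_{x,y} = \{7,8,9,10,11\}$. Then $K_{x,y}$ is the boundary of the simplex on $\{2,3,5,7,11\}$, and $S^5$ is a wedge summand.

\item
If $48012 \leq n \leq 52000$, then $a = 12$, and $12$ is admissible at every point. By Lemma~\ref{lemma_lcm} we need only consider lengths $\ell \geq 2$ dividing $27720$. The number $u = \ell/m_{P(\ell)}$ divides $12$ and satisfies $u \geq \ell/2310 > \ell/k$. So $u \in S(\ell,k,12)$, and $K(\ell,k,12)$ is the full simplex on $P(\ell)$. The complex is contractible.

\item
If $n \geq 52001$, then $a \geq 13$, and Theorem~\ref{theorem_main} gives $h(n,k) = 5$. \qedhere
\end{enumerate}
\end{proof}

\section{Concluding remarks}

The exact value of $h(n,k)$ is left open only in the window $\Pi(a) \leq k < \Pi(a) \exp(C \log^2 a)$. There Corollary~\ref{corollary_homology} decides contractibility in any given case, and Theorem~\ref{theorem_dichotomy} gives the dimension asymptotically. What is the true width of the window? By Proposition~\ref{proposition_exceptional}, the best one could hope for is to replace the factor $\exp(C \log^2 a)$ by $O(\sqrt{a})$. Can the error term $(\log\log k)^2$ in Theorem~\ref{theorem_dichotomy} be replaced by a constant?

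What is the least $k$ for which some $\vdW(n,k)$ is neither contractible nor a wedge of spheres? Corollary~\ref{corollary_small} shows that it is at least $105$, while the construction in Section~\ref{section_torsion} only applies to very large values.

\end{document}
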